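\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\const}{{\rm const}}
\newcommand{\D}{\mathrm D}
\newcommand{\tD}{\tilde{\mathrm D}}
\newcommand{\ri}{\mathrm i}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
Differential substitutions and equivalence groupoid\\
of two-dimensional shallow water equations\par}

\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We find all differential substitutions of finite order, invertible or not,
between systems of two-dimensional shallow water equations
with arbitrary Coriolis parameter and arbitrary external force.
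Such a substitution either sends all solutions to a single solution
or is a point transformation of an explicit form.
For nonrotating flows over variable bottom topography,
we then describe the equivalence groupoid
and obtain the group classification up to arbitrary nontrivial substitutions.
This proves, in a stronger form, two conjectures of Bihlo, Poltavets and Popovych.
}\par\vspace{2mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Exact solutions of the shallow water equations, such as those for sloping beaches~\cite{CG}
and parabolic basins~\cite{Th}, are standard benchmarks for numerical models of long waves.
A change of variables between two shallow water systems transfers such solutions from one basin to another.
It also shows that two cases of a symmetry classification are in fact the same.
It is therefore natural to ask for all changes of variables within the class
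\begin{equation}\label{eq:SW}
\begin{split}
&u_t+uu_x+vu_y+h_x=b_x,\\
&v_t+uv_x+vv_y+h_y=b_y,\\
&h_t+(uh)_x+(vh)_y=0.
\end{split}
\end{equation}
Here $(u,v)$ is the depth-averaged velocity, $h>0$ is the depth of the fluid,
and the bottom topography $b=b(x,y)$ is the arbitrary element.
We write $\mathcal L_b$ for the system~\eqref{eq:SW} with a fixed~$b$
and $\mathfrak g_b$ for its maximal Lie invariance algebra.

Several particular transformations are known.
Lie symmetries for rotating paraboloidal basins were computed in~\cite{LNRW}.
Chesnokov~\cite{Ch1,Ch2} mapped the equations on a rotating plane and in a rotating circular paraboloid
to the nonrotating equations with flat bottom.
Related reductions, including that for a sloping plane, are given in~\cite{Ak,DKM,Me}.
These transformations are of the kind known for the harmonic oscillator~\cite{Ni} and for polytropic gases~\cite{OS}.
For recent work in space dimension one, see~\cite{GOT}.

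The closest work is that of Bihlo, Poltavets and Popovych~\cite{BPP}.
They computed the equivalence group~$G^\sim$ of the class~\eqref{eq:SW}
and classified its Lie-symmetry extensions up to~$G^\sim$.
They also found three families of further point transformations within the class,
which identify some of the listed cases.
In~\cite[Section~5]{BPP} they posed two conjectures.
The first says that a certain list of 22 cases is the group classification up to all point transformations.
The second says that the equivalence groupoid, i.e., the set of all point transformations between systems of the class,
is generated by~$G^\sim$, by Lie symmetries and by the three families.
They noted that even the projectability of these transformations to the space of independent variables was unproved.
The same families are used for conservation laws in~\cite{BP}.
We know of no proof of either conjecture.

In the present paper, we prove both conjectures as consequences of a more general result.
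We allow the new independent and dependent variables to involve derivatives of any finite order,
we do not assume invertibility, and we work in the wider class
\begin{equation}\label{eq:RSW}
\begin{split}
&u_t+uu_x+vu_y+h_x-Cv=E^1,\\
&v_t+uv_x+vv_y+h_y+Cu=E^2,\\
&h_t+(uh)_x+(vh)_y=0.
\end{split}
\end{equation}
The Coriolis parameter~$C$ and the force $(E^1,E^2)$ are arbitrary smooth functions of $(t,x,y)$,
so that moving bottoms and the beta-plane are included.
We show that every such substitution is either trivial or an explicit point transformation.
This does not follow from B\"acklund's theorem or its versions for internal symmetries~\cite{AKO,KLV},
which concern invertible transformations of a manifold of jets of fixed order.
Nor is it a statement on generalized symmetries, which are infinitesimal objects;
see~\cite{AT,Sh} for all-order classifications of those for the Einstein and the incompressible Euler equations.

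The proof uses the two kinds of characteristics of~\eqref{eq:RSW}, acoustic and vortical.
The main difficulty is that a noninvertible substitution could preserve one kind and lose the other.
Two ingredients are adapted from the theory of $\mathcal D$-modules.
Lemma~\ref{lem:Growth} is an elementary form of the independence of the characteristic variety of the filtration~\cite{HTT},
and the last step of Lemma~\ref{lem:Vortical} is modeled on the involutivity of this variety~\cite{Ga}.
We also use the description of sound cones by the acoustic metric~\cite{Un}.
No results of these theories are needed to read the proof.

The paper is organized as follows.
Section~\ref{sec:Result} states the classification of differential substitutions, and Section~\ref{sec:Proof} proves it.
The equivalence groupoid of the class~\eqref{eq:SW} is described in Section~\ref{sec:Groupoid}.
In Section~\ref{sec:Classification} we combine this description with the list from~\cite{BPP}
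to obtain the group classification up to differential substitutions.
Section~\ref{sec:Conclusion} discusses the scope of the results.

\section{Preliminary analysis and classification of substitutions}\label{sec:Result}

Let $\mathcal L_\theta$ be the system~\eqref{eq:RSW} with a fixed tuple $\theta=(C,E^1,E^2)$.
We set $(x^0,x^1,x^2)=(t,x,y)$ and $(w^1,w^2,w^3)=(u,v,h)$.
Greek indices run from 0 to~2, the index~$a$ runs from 1 to~3, and repeated indices are summed.

Since $\mathcal L_\theta$ is an evolution system,
the variables $x^\mu$ and $w^a_{ij}:=\p_x^i\p_y^jw^a$ with $h>0$ are coordinates on its infinite prolongation.
A \emph{domain} is a connected open set defined in terms of finitely many of these coordinates.
A \emph{differential function} is a smooth function of finitely many of them.
By $(\D_0,\D_1,\D_2)=(\D_t,\D_x,\D_y)$ we denote the total derivatives restricted to the prolongation.

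\begin{definition}
A \emph{differential substitution} from $\mathcal L_\theta$ to $\mathcal L_{\tilde\theta}$ is a tuple of differential functions
\[
(\tilde t,\tilde x,\tilde y,\tilde u,\tilde v,\tilde h)=(T,X,Y,U,V,H)=:(X^0,X^1,X^2,W^1,W^2,W^3)
\]
on a domain~$\mathcal O$ with the following properties.
The function~$H$ is positive, the matrix $X^\mu_\nu:=\D_\nu X^\mu$ is nondegenerate,
and $(U,V,H)$ satisfies $\mathcal L_{\tilde\theta}$
when $\tilde\theta$ is evaluated at $(T,X,Y)$
and the derivatives with respect to~$\tilde x^\mu$ are replaced by the operators~$\tD_\mu$ defined by $\D_\nu=X^\mu_\nu\tD_\mu$.
The substitution is \emph{trivial} if locally $W^a=\tilde w^a(T,X,Y)$ for a fixed solution~$\tilde w$ of~$\mathcal L_{\tilde\theta}$.
\end{definition}

Thus, a substitution maps local solutions to local solutions, and a trivial one maps all of them to pieces of one solution.
Trivial substitutions exist between any two systems.
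Point transformations, invertible Lie--B\"acklund transformations and Miura-type maps are all substitutions in this sense.

We use the complex notation $z=x+\ri y$, $\zeta=u+\ri v$, $E=E^1+\ri E^2$, $\nabla=\p_x+\ri\p_y$,
and the polar coordinates $(r,\varphi)$ of~$z$.
A dot denotes the Euclidean scalar product in $\mathbb C=\mathbb R^2$.
The class~\eqref{eq:RSW} is preserved by the \emph{reflection} that changes the signs of $y$, $v$, $C$ and~$E^2$.

\begin{theorem}\label{thm:Main}
A differential substitution from $\mathcal L_\theta$ to $\mathcal L_{\tilde\theta}$ is either trivial or locally a point transformation.
In the second case, up to composing with the reflection, it has the form
\begin{equation}\label{eq:Trans}
\tilde t=T,\quad \tilde z=Z:=Az+B,\quad
\tilde\zeta=\frac{A\zeta+Z_t}{T_t},\quad \tilde h=\frac{|A|^2}{T_t^2}h,\qquad
A=c|T_t|^{1/2}e^{\ri\psi}.
\end{equation}
Here $T$ and $\psi$ are real functions of~$t$ with $T_t\ne0$, $B$ is a complex function of~$t$, and $c>0$ is a constant.
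The arbitrary elements are related by
\begin{equation}\label{eq:TransTheta}
\tilde C=\frac{C-2\psi_t}{T_t},\quad
\tilde E=\frac{A}{T_t^2}E+\frac1{T_t}\left(\frac{Z_t}{T_t}\right)_t+\ri\tilde C\frac{Z_t}{T_t}.
\end{equation}
Conversely, every transformation~\eqref{eq:Trans} maps $\mathcal L_\theta$ to the system $\mathcal L_{\tilde\theta}$ defined by~\eqref{eq:TransTheta}.
\end{theorem}

In particular, the class~\eqref{eq:RSW} is normalized in the sense of~\cite{PKE}.
Let $\{T;t\}=T_{ttt}/T_t-\frac32(T_{tt}/T_t)^2$ be the Schwarzian derivative.
Since $A_t/A=T_{tt}/(2T_t)+\ri\psi_t$, we have
\begin{equation}\label{eq:Schwarz}
\frac{T_t}A\left(\frac{Z_t}{T_t}\right)_t=\big(\tfrac12\{T;t\}-\psi_t^2+\ri\psi_{tt}\big)z+\Gamma,
\quad\mbox{where}\quad \Gamma:=\frac{T_t}A\left(\frac{B_t}{T_t}\right)_t.
\end{equation}
Throughout the paper, $\Pi:=\langle r^2,x,y,1\rangle$.

\begin{corollary}\label{cor:Rotating}
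A system~\eqref{eq:RSW} with $C=C(x,y)$ and $E=\nabla b(x,y)$ admits a nontrivial substitution
to the system with $\tilde C=0$ and $\tilde E=0$ if and only if, locally, $C$ is constant and $b\in\Pi$.
\end{corollary}

\begin{proof}
By~\eqref{eq:TransTheta} and~\eqref{eq:Schwarz}, the conditions $\tilde C=0$ and $\tilde E=0$ mean that
$C=2\psi_t$, which forces $C=\const$, and that $\nabla b=(\frac14C^2-\frac12\{T;t\})z-\Gamma$.
Hence $b\in\Pi$.
For $b\in\Pi$, the last equation reduces to locally solvable ordinary differential equations for $T$ and~$B$.
\end{proof}

The sufficiency in Corollary~\ref{cor:Rotating} goes back to~\cite{Ch1,Ch2,Me}.
The first formula in~\eqref{eq:TransTheta} also shows that no nontrivial substitution
connects a beta-plane system with a system having constant Coriolis parameter.

\begin{remark}
Theorem~\ref{thm:Main} fails in space dimension one.
For the flat bottom, the classical hodograph transformation gives the linear system
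$s_h+t_u=0$, $s_u+t+ht_h=0$ for $t$ and $s:=x-ut$ as functions of $(u,h)$.
Differentiation with respect to~$u$ maps its solutions to solutions.
In the original variables, this is the first-order substitution
$\tilde t=h_x/\Delta$, $\tilde x=-h_t/\Delta-t$, $\tilde u=u$, $\tilde h=h$, where $\Delta=hu_x^2-h_x^2$.
\end{remark}

\section{Proof of the classification of substitutions}\label{sec:Proof}

We fix a substitution on a domain~$\mathcal O$.
We first show that, unless it is trivial, it preserves the acoustic characteristics.
We then deduce that it preserves the vortical ones.
These two facts determine its form.

\subsection{Linearization and symbols}

Let $M_k$ be the module of linear forms $m=\sum_{i+j\leqslant k}m^{ij}_a\hat w^a_{ij}$
whose coefficients are differential functions on the domain under consideration.
The variations $\hat w^a_{ij}$ can be identified with the contact forms
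$\mathrm dw^a_{ij}-(\D_\nu w^a_{ij})\mathrm dx^\nu$.
We put $M_k=\{0\}$ for $k<0$ and $M=\bigcup_kM_k$.
The linearization of a differential function~$F$ is
\[
\ell F:=\sum_{i,j}\frac{\p F}{\p w^a_{ij}}\hat w^a_{ij}.
\]
Total derivatives act on~$M$ by the Leibniz rule and by $\D_\mu\hat w^a_{ij}=\ell(\D_\mu w^a_{ij})$.
They commute with each other and with~$\ell$.

For a real covector $\xi=(\xi_0,\xi_1,\xi_2)$, we write $\xi'=(\xi_1,\xi_2)$ and
\[
\sigma=\xi_0+u\xi_1+v\xi_2,\quad Q=\sigma^2-h|\xi'|^2,\quad
S(\xi)=\begin{pmatrix}\sigma&0&\xi_1\\0&\sigma&\xi_2\\h\xi_1&h\xi_2&\sigma\end{pmatrix}.
\]
The matrix $S$ is the principal symbol of~$\mathcal L_\theta$, and $\det S=\sigma Q$.
A \emph{mode} at a point of~$\mathcal O$ is a pair $(\xi,e)$ with $\xi'\ne0$ of one of the two types
\[
\mbox{acoustic:}\quad Q=0,\ e=(\xi_1,\xi_2,-\sigma);\qquad
\mbox{vortical:}\quad \sigma=0,\ e=(-\xi_2,\xi_1,0).
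\]
In both cases, $e$ spans the kernel of~$S(\xi)$.
For each $\xi'\ne0$ there are three modes, and their vectors~$e$ form a basis of~$\mathbb R^3$.

The \emph{$k$-symbol} of $m\in M_k$ is the function $[m]_k:=\sum_{i+j=k}m^{ij}_a\xi_1^i\xi_2^je^a$ on modes.
It has two basic properties:
\begin{itemize}\itemsep=0ex
\item[(S1)] a form $m\in M_k$ lies in $M_{k-1}$ if and only if $[m]_k=0$ on all modes at all points;
\item[(S2)] if $m\in M_k$, then $\D_\mu m\in M_{k+1}$ and $[\D_\mu m]_{k+1}=\xi_\mu[m]_k$.
\end{itemize}
Property (S1) holds because the vectors~$e$ form a basis.
Property (S2) is clear for $\mu=1,2$, and for $\mu=0$ it follows from $S(\xi)e=0$.

By (S2), the operator $\tD_\mu$ acts on symbols as the factor $\tilde\xi_\mu$ defined by $\xi_\nu=X^\mu_\nu\tilde\xi_\mu$.
Replacing $(\xi,w)$ by $(\tilde\xi,W)$ in $\sigma$, $Q$ and~$S$, we obtain $\tilde\sigma$, $\tilde Q$ and~$\tilde S$,
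which we regard as polynomials in~$\xi$.
We define
\[
\chi^\mu:=\ell X^\mu,\quad \tilde\ell F:=\ell F-(\tD_\mu F)\chi^\mu,\quad \eta^a:=\tilde\ell W^a.
\]
Applying $\ell$ to $\D_\nu F=X^\mu_\nu\tD_\mu F$ gives
$\ell\tD_\mu F=\tD_\mu\ell F-(\tD_\kappa F)\tD_\mu\chi^\kappa$.
Since the operators~$\tD_\mu$ commute with each other, the derivation~$\tilde\ell$ commutes with them.
It also annihilates every function of $(T,X,Y)$.
Applying $\tilde\ell$ to the target system, we thus get
\begin{equation}\label{eq:Lin}
\tilde S(\tD)\eta=\Xi\eta,
\end{equation}
where $\Xi$ is a matrix of differential functions.
Coefficients of operators are always written on the left.

Let $\Omega\subset\mathcal O$ be the open set on which some coefficient of some~$\eta^a$ is nonzero.
As differential forms, $\eta^a=\mathrm dW^a-(\tD_\mu W^a)\,\mathrm dX^\mu$, and the forms $\mathrm dX^\mu$ are linearly independent.
If $\Omega$ is empty, then locally $W^a=\tilde w^a(T,X,Y)$, and $\tilde w$ solves $\mathcal L_{\tilde\theta}$ by the chain rule.
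Hence the substitution is trivial.
From now on, we assume that $\Omega$ is nonempty.

\subsection{Acoustic characteristics}

On any subdomain of~$\mathcal O$, let $N_j$ be the module generated by the total derivatives of the forms~$\eta^a$ of orders at most~$j$.
The union $N=\bigcup_jN_j$ is closed under total derivatives.

\begin{lemma}\label{lem:Growth}
If $n\in N\cap M_k$, then $\tilde\sigma\tilde Q\,[n]_k=0$ on all modes.
\end{lemma}

\begin{proof}
Let $\mathsf R$ be a scalar third-order operator in total derivatives with principal symbol $\tilde\sigma\tilde Q$.
We apply to~\eqref{eq:Lin} the second-order matrix operator whose symbol is the adjugate of~$\tilde S$.
This gives $\mathsf R\eta^a\in N_2$.
The commutator of $\mathsf R$ with a scalar operator of order~$j$ has order at most $j+2$,
and so $\mathsf RN_j\subset N_{j+2}$.

Choose $j$ and~$k_0$ with $n\in N_j$ and $\eta^a\in M_{k_0}$. Then $\mathsf R^ln\in M_{k_0+j+2l}$ for all~$l$.
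For large~$l$ we have $k+3l>k_0+j+2l$, and (S2) gives
$0=[\mathsf R^ln]_{k+3l}=(\tilde\sigma\tilde Q)^l[n]_k$.
\end{proof}

The next lemma is the main step.
It says that on a generic flow, no nonzero family of linear forms that is closed under the material derivative
can have purely vortical symbols.
Denote the material derivative by $\mathcal D:=\D_t+u\D_x+v\D_y$ and the potential vorticity by $q:=(v_x-u_y+C)/h$.
The system~\eqref{eq:RSW} implies $\mathcal Dq=K/h$, where $K:=C_t+E^2_x-E^1_y$.
With $q_x=\D_xq$ and $q_y=\D_yq$, the form $\hat q:=\ell q\in M_1$ therefore satisfies
\begin{equation}\label{eq:PV}
\mathcal D\hat q=-s,\quad s:=q_x\hat u+q_y\hat v+Kh^{-2}\hat h\in M_0.
\end{equation}
Its symbol $[\hat q]_1=(\xi_1e^2-\xi_2e^1)/h$ vanishes on acoustic modes and equals $|\xi'|^2/h$ on vortical modes.

\begin{lemma}\label{lem:Vortical}
Consider a domain at each point of which $(q_x,q_y)\ne(0,0)$ and $(u_x-v_y,u_y+v_x)\ne(0,0)$.
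Let $N\subset M$ be a submodule with $\mathcal DN\subset N$.
Suppose that for all~$k$ and all $n\in N\cap M_k$, the symbol $[n]_k$ vanishes on acoustic modes.
Then $N=\{0\}$.
\end{lemma}

\begin{proof}
We call an operator \emph{spatial} if it involves only $\D_x$ and~$\D_y$.

\medskip\par\noindent\textbf{1.}
Suppose that the symbol of $n\in M_k$ vanishes on acoustic modes.
Write $[n]_k=n_ae^a$, where the $n_a$ are homogeneous polynomials in~$\xi'$ of degree~$k$.
Using both values $\sigma=\pm\sqrt h\,|\xi'|$, we get $n_3=0$ and $n_1\xi_1+n_2\xi_2=0$.
Hence $n=0$ if $k=0$.
If $k\geqslant1$, then $(n_1,n_2)$ is a polynomial multiple of $(-\xi_2,\xi_1)$, and so
\begin{equation}\label{eq:Decomp}
n=\mathsf P\hat q+m,\quad m\in M_{k-1},
\end{equation}
with a spatial operator $\mathsf P$ of order at most $k-1$.
Let $p(\xi')$ be the part of degree $k-1$ of the symbol of~$\mathsf P$.
It is determined by~$n$, since $[n]_k=p|\xi'|^2/h$ on vortical modes.

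\medskip\par\noindent\textbf{2.}
Now let $n\in N\cap M_k$ with $k\geqslant1$. By~\eqref{eq:PV} and~\eqref{eq:Decomp},
\begin{equation}\label{eq:Dn}
\mathcal Dn=[\mathcal D,\mathsf P]\hat q-\mathsf Ps+\mathcal Dm.
\end{equation}
The commutator $[\mathcal D,\mathsf P]$ is spatial and has order at most $k-1$.
The part of degree $k-1$ of its symbol is
\[
\mathfrak Dp:=\mathcal Dp-(u_x\xi_1+v_x\xi_2)p_{\xi_1}-(u_y\xi_1+v_y\xi_2)p_{\xi_2},
\]
where $\mathcal D$ acts on the coefficients of~$p$.
Thus $\mathcal Dn\in N\cap M_k$.
On acoustic modes, the $k$-symbol of~\eqref{eq:Dn} gives $0=\sigma[m]_{k-1}$, where $\sigma\ne0$.
We apply Step~1 to~$m$ and change the lower-order terms of~$\mathsf P$ accordingly.
Therefore, every element of $N\cap M_k$ has a representation~\eqref{eq:Decomp} with $m\in M_{k-2}$.

\medskip\par\noindent\textbf{3.}
Take such representations $n=\mathsf P\hat q+m$ and $\mathcal Dn=\mathsf P'\hat q+m'$, with $m,m'\in M_{k-2}$.
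Then~\eqref{eq:Dn} becomes
\[
(\mathsf P'-[\mathcal D,\mathsf P])\hat q=\mathcal Dm-\mathsf Ps-m'\in M_{k-1}.
\]
The $k$-symbol of this equality on vortical modes shows that the polynomial associated with $\mathcal Dn$ is $\mathfrak Dp$.
So the operator on the left has order at most $k-2$,
and the $(k-1)$-symbol of the left-hand side vanishes on acoustic modes.
Writing $[m]_{k-2}=m_ae^a$, we obtain
\[
p\,(q_x\xi_1+q_y\xi_2-Kh^{-2}\sigma)=\sigma(m_1\xi_1+m_2\xi_2-m_3\sigma)
\quad\mbox{for}\quad \sigma=\pm\sqrt h\,|\xi'|.
\]
The sum of these two equations gives $p\,(q_x\xi_1+q_y\xi_2)=-h|\xi'|^2m_3$.
The polynomial $|\xi'|^2$ is irreducible over~$\mathbb R$, and $(q_x,q_y)\ne(0,0)$.
Hence $|\xi'|^2$ divides~$p$ at every point.

\medskip\par\noindent\textbf{4.}
Let $\mathcal P$ be the set of the polynomials~$p$ associated with elements of $N\cap M_k$.
By Step~3, it is invariant under the derivation~$\mathfrak D$, and all its elements are divisible by $|\xi'|^2$.
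On the other hand,
\[
\mathfrak D|\xi'|^2=-2\big(u_x\xi_1^2+(u_y+v_x)\xi_1\xi_2+v_y\xi_2^2\big)
\]
is divisible by $|\xi'|^2$ at no point of the domain.
Suppose that all elements of~$\mathcal P$ are divisible by $|\xi'|^{2l}$ for some $l\geqslant1$,
and let $p=|\xi'|^{2l}p_1\in\mathcal P$.
Then
\[
\mathfrak Dp=l|\xi'|^{2l-2}\big(\mathfrak D|\xi'|^2\big)p_1+|\xi'|^{2l}\mathfrak Dp_1
\]
is also divisible by $|\xi'|^{2l}$, so $|\xi'|^2$ divides~$p_1$.
By induction on~$l$, we get $\mathcal P=\{0\}$, i.e., $N\cap M_k\subset M_{k-1}$.
This holds for all $k\geqslant1$, and $N\cap M_0=\{0\}$ by Step~1.
\end{proof}

\begin{lemma}\label{lem:Cone}
At each point of~$\Omega$, the quadratic forms $Q$ and~$\tilde Q$ are proportional.
\end{lemma}

\begin{proof}
Otherwise they are nonproportional at all points of a domain contained in~$\Omega$.
The two inequalities in Lemma~\ref{lem:Vortical} define a dense open set, so we can assume that they hold on this domain.
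A polynomial that vanishes on an open piece of the cone $Q=0$ is divisible by the irreducible polynomial~$Q$.
Hence $\tilde\sigma\tilde Q\ne0$ on a dense subset of this cone.
By Lemma~\ref{lem:Growth} and continuity, the module~$N$ generated by the~$\eta^a$ and their total derivatives
satisfies the assumptions of Lemma~\ref{lem:Vortical}.
Thus $\eta=0$ on the domain, which contradicts the definition of~$\Omega$.
\end{proof}

\subsection{Vortical characteristics}

\begin{lemma}\label{lem:Plane}
At each point of~$\Omega$, the linear forms $\sigma$ and~$\tilde\sigma$ are proportional.
\end{lemma}

\begin{proof}
Suppose that they are nonproportional on a domain contained in~$\Omega$, and work on this domain.
Write $Q=G^{\kappa\nu}(w)\xi_\kappa\xi_\nu$ with a symmetric matrix~$G$.
This inverse acoustic metric is nondegenerate, and $G^{00}=1$, $G^{01}=u$, $G^{02}=v$.
Let $\tilde G:=G(W)$ and $\tilde G_a:=(\p G/\p w^a)(W)$.
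Lemma~\ref{lem:Cone} gives
\[
G^{\kappa\nu}X^\alpha_\kappa X^\beta_\nu=\rho\,\tilde G^{\alpha\beta}
\]
with a nonvanishing differential function~$\rho$.
We apply~$\ell$, using the equalities $G^{\kappa\nu}X^\beta_\nu\D_\kappa=\rho\,\tilde G^{\beta\gamma}\tD_\gamma$
and $\ell W^a=\eta^a+(\tD_\gamma W^a)\chi^\gamma$. The result is
\begin{equation}\label{eq:LinMetric}
\rho^{-1}X^\alpha_\kappa X^\beta_\nu\,\ell G^{\kappa\nu}
+\tilde G^{\beta\gamma}\tD_\gamma\chi^\alpha+\tilde G^{\alpha\gamma}\tD_\gamma\chi^\beta
-(\tD_\gamma\tilde G^{\alpha\beta})\chi^\gamma
=\tilde G^{\alpha\beta}\rho^{-1}\ell\rho+\tilde G^{\alpha\beta}_a\eta^a.
\end{equation}

Let $k$ be the least nonnegative integer such that all $\eta^a$ lie in $M_k$ and all $\chi^\alpha$ lie in $M_{k-1}$.
The component $\alpha=\beta=0$ of~\eqref{eq:LinMetric} shows that $\ell\rho\in M_k$.
Put $c_0:=\rho^{-1}[\ell\rho]_k$.
By~\eqref{eq:Lin} and (S2), we have $\tilde S(\tilde\xi)[\eta]_k=0$ on all modes.
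The polynomial $\det\tilde S=\tilde\sigma\tilde Q$ is not divisible by~$\sigma$,
so it is nonzero on a dense subset of the plane $\sigma=0$.
Hence
\begin{equation}\label{eq:EtaVort}
[\eta]_k=0\quad\mbox{on vortical modes}.
\end{equation}

\noindent$\boldsymbol{k=0.}$
Then $\chi^\alpha=0$.
On a vortical mode, \eqref{eq:LinMetric} and~\eqref{eq:EtaVort} give $[\ell G^{\kappa\nu}]_0=c_0G^{\kappa\nu}$.
The components $(0,0)$, $(0,1)$ and $(0,2)$ yield $c_0=0$ and $e^1=e^2=0$.
This is impossible for a vortical mode.

\medskip\par\noindent$\boldsymbol{k\geqslant1.}$
With $\tilde\xi^\alpha:=\tilde G^{\alpha\gamma}\tilde\xi_\gamma$, the $k$-symbol of~\eqref{eq:LinMetric} is
\begin{equation}\label{eq:SymMetric}
\tilde\xi^\beta[\chi^\alpha]_{k-1}+\tilde\xi^\alpha[\chi^\beta]_{k-1}
=c_0\tilde G^{\alpha\beta}+\tilde G^{\alpha\beta}_a[\eta^a]_k.
\end{equation}
On an acoustic mode we have $\tilde Q=0$, and thus $[\eta]_k=c_1(\tilde\xi_1,\tilde\xi_2,-\tilde\sigma)$ for some number~$c_1$.
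Contracting~\eqref{eq:SymMetric} with $\tilde\xi_\alpha\tilde\xi_\beta$ gives
\[
0=c_1\big(\tilde\xi_1\tilde Q_U+\tilde\xi_2\tilde Q_V-\tilde\sigma\tilde Q_H\big)=3c_1\tilde\sigma|\tilde\xi'|^2.
\]
The factor $\tilde\sigma|\tilde\xi'|^2$ is nonzero, which expresses the genuine nonlinearity of acoustic waves.
Therefore, $c_1=0$.
Together with~\eqref{eq:EtaVort} and (S1), this gives $\eta^a\in M_{k-1}$.

The last term of~\eqref{eq:SymMetric} thus vanishes on all modes.
The left-hand side is a matrix of rank at most two, whereas $\tilde G$ has rank three.
Hence $c_0=0$, and then $[\chi^\alpha]_{k-1}=0$ because $(\tilde\xi^\alpha)\ne0$.
So $\chi^\alpha\in M_{k-2}$, which contradicts the minimality of~$k$.
\end{proof}

\subsection{Explicit form of substitutions}

On~$\Omega$ we now have $\sigma=\lambda\tilde\sigma$ and $Q=\rho\,\tilde Q$ with nonvanishing $\lambda$ and~$\rho$.
Since $\sigma=(\mathcal DX^\mu)\tilde\xi_\mu$, the first equality means that
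\begin{equation}\label{eq:Velocity}
\lambda=\mathcal DT,\quad \mathcal DX=\lambda U,\quad \mathcal DY=\lambda V.
\end{equation}
The second equality becomes $(\lambda^2-\rho)\tilde\sigma^2+\rho H|\tilde\xi'|^2=h|\xi'|^2$.
The quadratic form on the right has rank two, and the linear forms $\tilde\sigma$, $\tilde\xi_1$, $\tilde\xi_2$ are independent.
Hence $\rho=\lambda^2$ and
\[
\lambda^2H(\tilde\xi_1^2+\tilde\xi_2^2)
=h\sum_{i=1}^2(\tilde\xi_0\D_iT+\tilde\xi_1\D_iX+\tilde\xi_2\D_iY)^2.
\]
Thus $\D_xT=\D_yT=0$, and the vectors $(\D_xX,\D_yX)$ and $(\D_xY,\D_yY)$ are orthogonal, each of squared length $\lambda^2H/h$.
Locally and up to the reflection, this gives the Cauchy--Riemann equations $\D_xX=\D_yY$, $\D_yX=-\D_xY$.

It follows that $(\D_x^2+\D_y^2)X^\mu=0$, and so $(\D_x^2+\D_y^2)\chi^\mu=0$.
If $\chi^\mu\in M_k$, then $|\xi'|^2[\chi^\mu]_k=0$ by (S2), and $\chi^\mu\in M_{k-1}$ by (S1).
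Therefore, $\chi^\mu=0$.
This means that locally $T=T(t)$, and $Z:=X+\ri Y$ is a function of $(t,z)$ that is holomorphic in~$z$.
In view of~\eqref{eq:Velocity},
\begin{equation}\label{eq:Point}
\tilde\zeta=\frac{Z_z\zeta+Z_t}{T_t},\quad \tilde h=\frac{|Z_z|^2}{T_t^2}h.
\end{equation}
In particular, $\eta^3=(H/h)\hat h$ on~$\Omega$.
By continuity, this equality holds on the closure of~$\Omega$ in~$\mathcal O$, where $H/h>0$.
So $\Omega$ is both open and closed in~$\mathcal O$, and thus $\Omega=\mathcal O$.

It remains to substitute~\eqref{eq:Point} into the target system.
The new material derivative is $T_t^{-1}\mathcal D$, and
$\tilde u_{\tilde x}+\tilde v_{\tilde y}=T_t^{-1}(u_x+v_y+\mathcal D\ln|Z_z|^2)$.
The target continuity equation therefore reduces to $\mathcal D(|Z_z|^2/T_t)=0$.
Splitting with respect to $u$ and~$v$ shows that $|Z_z|^2/T_t$ is constant.
A holomorphic function of constant modulus is constant, so $Z_z=A(t)$, and we obtain~\eqref{eq:Trans}.

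The source momentum equations read $\mathcal D\zeta+\nabla h+\ri C\zeta=E$.
After multiplication by $T_t^2/A$, the target ones read
\[
\mathcal D\zeta+\nabla h+\left(2\frac{A_t}A-\frac{T_{tt}}{T_t}+\ri T_t\tilde C\right)\zeta
+\frac{T_t}A\left(\frac{Z_t}{T_t}\right)_t+\ri T_t\tilde C\frac{Z_t}A=\frac{T_t^2}A\tilde E.
\]
Here $2A_t/A-T_{tt}/T_t=2\ri\psi_t$.
Subtracting the source equation and splitting with respect to~$\zeta$ gives~\eqref{eq:TransTheta}.
The same computation proves the converse assertion.
This completes the proof of Theorem~\ref{thm:Main}.

\section{Equivalence groupoid}\label{sec:Groupoid}

We return to the class~\eqref{eq:SW}.
An \emph{admissible transformation} is a triple $(b,\Phi,\tilde b)$,
where $\Phi$ is a point transformation mapping $\mathcal L_b$ to~$\mathcal L_{\tilde b}$.
These triples form the equivalence groupoid.
By Theorem~\ref{thm:Main}, they exhaust the nontrivial substitutions within the class.

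The equivalence group~$G^\sim$ was found in~\cite[Section~2]{BPP}.
It is generated by the reflection and by the transformations~\eqref{eq:Trans} with affine~$T$ and constant $A$ and~$B$,
where $\tilde b=|A|^2T_t^{-2}b+\const$.
Thus, it acts on topographies by similarities of the plane and by the maps $b\mapsto cb+c_0$ with $c>0$.

As usual, the considerations are local, and topographies are smooth functions near a point.
We make one convention.
If $b$ is the sum of an at most quadratic polynomial in some Cartesian coordinates and a function of the remaining ones,
then $b$ is regarded as given by this formula for all values of the former coordinates.

In the notation~\eqref{eq:Trans}, the three families from~\cite[Section~5]{BPP} are%
\footnote{In the arXiv version of~\cite{BPP}, the shift in the third family is printed with the opposite sign.
The sign used here is the one required by~\eqref{eq:Functional}.}
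\begin{alignat*}{5}
&\mathcal T^1\colon\quad&&b=r^{-2}f(\varphi)-\tfrac12r^2,\quad&&\tilde b=\tilde r^{-2}f(\tilde\varphi),\quad&&T=\tan t,\quad&&A=\sec t,\ B=0;\\
&\mathcal T^2\colon\quad&&b=r^{-2}f(\varphi)+\tfrac12r^2,\quad&&\tilde b=\tilde r^{-2}f(\tilde\varphi),\quad&&T=\tfrac12e^{2t},\quad&&A=e^t,\ B=0;\\
&\mathcal T^3\colon\quad&&b=f(y)+x,\quad&&\tilde b=f(\tilde y),\quad&&T=t,\quad&&A=1,\ B=-\tfrac12t^2.
\end{alignat*}
We call a topography \emph{reduced} if it is not $G^\sim$-equivalent to the source of any of these transformations.
Note that $b$ is $G^\sim$-equivalent to a source of~$\mathcal T^3$
if and only if $e\cdot\nabla b$ is a nonzero constant for some constant vector~$e$.

\begin{theorem}\label{thm:Groupoid}
(i) Up to composing with the reflection, the admissible transformations of the class~\eqref{eq:SW}
are the triples $(b,\Phi,\tilde b)$ in which $\Phi$ has the form~\eqref{eq:Trans} with constant~$\psi$ and
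\begin{equation}\label{eq:Functional}
c^{-2}|T_t|\,\tilde b(Az+B)=b(z)+\tfrac14\{T;t\}r^2+\Gamma\cdot z+\Gamma_0.
\end{equation}
Here $\Gamma$ is defined in~\eqref{eq:Schwarz}, and $\Gamma_0$ is a function of~$t$.

(ii) Every topography is mapped to a reduced one by an element of~$G^\sim$
followed by at most one transformation from $\mathcal T^1$, $\mathcal T^2$ and~$\mathcal T^3$.

(iii) If $b$ and $\tilde b$ are reduced and $(b,\Phi,\tilde b)$ is admissible, then $\Phi=\Upsilon\circ\Psi$.
Here $\Psi$ is a composition of transformations from one-parameter Lie symmetry groups of~$\mathcal L_b$,
and $\Upsilon$ is given by an element of~$G^\sim$ that maps $b$ to~$\tilde b$.
\end{theorem}

\begin{proof}
(i) We set $C=\tilde C=0$, $E=\nabla b$ and $\tilde E=\tilde\nabla\tilde b$ in~\eqref{eq:TransTheta}.
The first equation gives $\psi_t=0$.
In view of~\eqref{eq:Schwarz}, the second one is the gradient of~\eqref{eq:Functional}.

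\medskip
(ii) We call a function~$g$ \emph{homogeneous about}~$z_1$ if $(z-z_1)\cdot\nabla g+2g=0$.
For $z_1=0$, this means that locally $g=r^{-2}f(\varphi)$.
The derivative $g'$ of~$g$ in a constant direction satisfies $(z-z_1)\cdot\nabla g'+3g'=0$.
The operators $(z-z_1)\cdot\nabla+j$ with $j>0$ are injective on polynomials. Hence:
\begin{itemize}
\item[(H)] if a homogeneous function, or its derivative in a constant direction, is a polynomial, then this polynomial is zero.
\end{itemize}
A topography is $G^\sim$-equivalent to a source of $\mathcal T^1$ or~$\mathcal T^2$ only if it is of the form $g+\pi$,
where $g$ is homogeneous about some~$z_1$, and $\pi\in\Pi$ has a nonzero coefficient of~$r^2$.

Let $b=r^{-2}f(\varphi)$. By (H), no derivative $e\cdot\nabla b$ is a nonzero constant.
If $b=g+\pi$ as above, then applying $(z-z_1)\cdot\nabla+2$ shows that $z_1\cdot\nabla b$ is a nonzero polynomial,
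contrary to (H). So $b$ is reduced.

Let $b=f(y)$, where $f$ is constant or nonaffine. Again no $e\cdot\nabla b$ is a nonzero constant.
If $b=g+\pi$, then $g_x=-\pi_x$ contradicts (H). So $b$ is reduced as well.
Finally, $f(y)+x$ with affine~$f$ is $G^\sim$-equivalent to~$x$, which $\mathcal T^3$ maps to~$0$.

\medskip
(iii) The assertion is invariant under composing $\Phi$ with elements of~$G^\sim$ on either side.
We can thus assume that $\Phi$ is considered near $t=0$ and that
\[
T(0)=0,\quad T_t(0)=1,\quad A=T_t^{1/2},\quad B(0)=0.
\]
Then~\eqref{eq:Functional} at $t=0$ gives $\tilde b-b\in\Pi$.
We differentiate~\eqref{eq:Functional} with respect to~$t$ and eliminate~$\tilde b$ using~\eqref{eq:Functional} itself.
Since the operators $z\cdot\nabla$, $\p_x$ and $\p_y$ preserve~$\Pi$, we obtain, for each~$t$,
\begin{equation}\label{eq:Infinitesimal}
\frac{T_{tt}}{2T_t}(z\cdot\nabla b+2b)+A^{-1}B_t\cdot\nabla b\in\Pi.
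\end{equation}
There are two cases.

\medskip\par\noindent\textbf{$\boldsymbol T$ is not affine in any neighborhood of zero.}
Taking a value of~$t$ with $T_{tt}\ne0$, we get $(z-z_1)\cdot\nabla b+2b\in\Pi$ for some~$z_1$.
A simultaneous shift of $z$ and~$\tilde z$ makes $z_1=0$ and keeps the above normalization.
The operator $z\cdot\nabla+2$ is invertible on~$\Pi$. Hence, up to additive constants,
\[
b=g+\kappa r^2+p\cdot z,\quad \tilde b=g+\tilde\kappa r^2+\tilde p\cdot z,
\]
where $g$ is homogeneous about~$0$, $\kappa,\tilde\kappa\in\mathbb R$ and $p,\tilde p\in\mathbb C$.

Let $L$ be the real space of constant vectors~$e$ with $e\cdot\nabla g=0$.
By~\eqref{eq:Infinitesimal} and (H), we have $B_t\in L$.
So $B$ and~$\Gamma$ take values in~$L$, and $T_t\,g(Az+B)=g(z)$.
The equation~\eqref{eq:Functional} reduces to
\begin{equation}\label{eq:Coeffs}
\tilde\kappa T_t^2=\kappa+\tfrac14\{T;t\},\quad T_t^{3/2}(2\tilde\kappa B+\tilde p)=p+\Gamma.
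\end{equation}
We project the second equation onto~$L^\perp$. Since $T_t$ is not constant, it follows that $p,\tilde p\in L$.

If $\kappa\ne0$, then $g$ is also homogeneous about the point $-p/(2\kappa)\in L$,
and $b$ is $G^\sim$-equivalent to a source of $\mathcal T^1$ or~$\mathcal T^2$.
If $\kappa=0$ and $p\ne0$, then $p\cdot\nabla b=|p|^2$ is a nonzero constant.
As $b$ is reduced, we conclude that $\kappa=0$ and $p=0$.
In the same way, $\tilde\kappa=0$ and $\tilde p=0$.
Now~\eqref{eq:Coeffs} gives $\{T;t\}=0$ and $\Gamma=0$, i.e.,
\[
T=\frac t{1-\epsilon t},\quad B=B_1T,\quad\mbox{where}\quad \epsilon\in\mathbb R,\ B_1\in L.
\]
Thus, $\Phi$ is the transformation $(t,z)\mapsto(t,z)/(1-\epsilon t)$ followed by the Galilean boost $z\mapsto z+B_1t$.
By~\eqref{eq:Functional}, both belong to one-parameter symmetry groups of~$\mathcal L_b$.
Moreover, $\tilde b-b$ is constant.

\medskip\par\noindent\textbf{$\boldsymbol{T=t}$ near zero.}
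The equation~\eqref{eq:Functional} takes the form
\begin{equation}\label{eq:Shift}
\tilde b(z+B)=b(z)+B_{tt}\cdot z+\Gamma_0.
\end{equation}
Let $L$ now be the real span of the values of~$B$, which is also the span of the values of~$B_t$.
At $t=0$ we get $\tilde b=b+p\cdot z+\const$ with $p=B_{tt}(0)\in L$.
Differentiating~\eqref{eq:Shift} with respect to~$t$, we see that $B_t\cdot\nabla b-B_{ttt}\cdot z$ does not depend on~$z$.
So for every $e\in L$, the function $e\cdot\nabla b$ is affine, and its gradient lies in~$L$.
Decomposing $z=z_\parallel+z_\perp$ with respect to~$L$, we obtain
\[
b=\tfrac12z_\parallel\cdot\mathsf Hz_\parallel+m\cdot z_\parallel+f(z_\perp),
\]
where $\mathsf H$ is a symmetric operator on~$L$, and $m\in L$.

For $e\in\ker\mathsf H$ we have $e\cdot\nabla b=e\cdot m$ and $e\cdot\nabla\tilde b=e\cdot(m+p)$.
Both constants vanish since $b$ and $\tilde b$ are reduced.
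Hence $p=\mathsf Hd$ for some $d\in L$, and $\tilde b(z)=b(z+d)+\const$.
The equation~\eqref{eq:Shift} now gives $(B+d)_{tt}=\mathsf H(B+d)$.
By~\eqref{eq:Functional}, the maps $z\mapsto z+\epsilon(B+d)$ then define a one-parameter symmetry group of~$\mathcal L_b$.
The transformation~$\Phi$ is its element with $\epsilon=1$
followed by the shift $z\mapsto z-d$, which maps $b$ to~$\tilde b$ up to an additive constant.
\end{proof}

Given any admissible transformation, we can reduce its source and its target by~(ii) and then apply~(iii).
This proves the second conjecture of~\cite{BPP}.

\begin{corollary}\label{cor:Generation}
The equivalence groupoid of the class~\eqref{eq:SW} is generated by~$G^\sim$,
by the Lie symmetries of systems from this class and by the families $\mathcal T^1$, $\mathcal T^2$ and~$\mathcal T^3$.
\end{corollary}

None of the three families can be omitted.
Indeed, by (H), each of the topographies $-\frac12r^2$, $\frac12r^2$ and~$x$
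is $G^\sim$-equivalent to a source or a target of only one family.
Without that family, it could not be connected with $b=0$.

\begin{corollary}\label{cor:Criterion}
Two systems from the class~\eqref{eq:SW} are related by a nontrivial differential substitution
if and only if the reduced topographies assigned to them by Theorem~\ref{thm:Groupoid}(ii) are $G^\sim$-equivalent.
For reduced~$b$, the point symmetries of~$\mathcal L_b$ are generated by its Lie symmetries
and by the elements of~$G^\sim$ that preserve~$b$.
\end{corollary}

\section{Group classification up to differential substitutions}\label{sec:Classification}

We keep the notation and the numbering of cases of~\cite[Section~3]{BPP}.
For functions $F$, $F^2$ and~$F^3$ of~$t$, let
\begin{gather*}
D(F)=F\p_t+\tfrac12F_t(x\p_x+y\p_y-u\p_u-v\p_v-2h\p_h)+\tfrac12F_{tt}(x\p_u+y\p_v),\\
D^{\rm s}=x\p_x+y\p_y+u\p_u+v\p_v+2h\p_h,\quad D^{\rm t}=D(t)-\tfrac12D^{\rm s},\\
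J=x\p_y-y\p_x+u\p_v-v\p_u,\quad P(F^2,F^3)=F^2\p_x+F^3\p_y+F^2_t\p_u+F^3_t\p_v.
\end{gather*}
Every algebra $\mathfrak g_b$ contains $D(1)=\p_t$.

\begin{theorem}\label{thm:Classification}
Every system from the class~\eqref{eq:SW} with $\dim\mathfrak g_b>1$ is point equivalent to a system from the list below.
Two listed systems are related by a nontrivial differential substitution if and only if they are $G^\sim$-equivalent.
This is possible only if they belong to the same case and have the same values of the constants
$\alpha$, $\beta$, $\delta$, $\varepsilon$ and~$\nu$ that occur in it.
Here $\alpha\geqslant0$, $\beta>0$, $\delta\in\{0,1\}$, $\varepsilon=\pm1$,
and $f$ is any smooth function for which the displayed algebra is maximal.
\end{theorem}

\begin{enumerate}\itemsep=0ex
\item $b=r^\nu f(\varphi+\alpha\ln r)$, $\nu\ne0$, $(\alpha,\nu)\ne(0,-2)$:\quad
$\langle D(1),\,4D(t)-(\nu+2)D^{\rm t}-2\alpha J\rangle$;
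\item $b=f(\varphi+\alpha\ln r)+\nu\ln r$, $\nu\in\{-1,0,1\}$:\quad
$\langle D(1),\,2D(t)-D^{\rm t}-\alpha J\rangle$;
\item $b=f(r)+\delta\varphi$:\quad $\langle D(1),\,J\rangle$;
\item $b=f(r)e^{\beta\varphi}$:\quad $\langle D(1),\,2J-\beta D^{\rm t}\rangle$;
\item $b=f(y)e^x$:\quad $\langle D(1),\,D^{\rm t}-P(2,0)\rangle$;
\item $b=r^{-2}f(\varphi)$:\quad $\langle D(1),\,D(t),\,D(t^2)\rangle$;
\item $b=f(y)$:\quad $\langle D(1),\,P(1,0),\,P(t,0)\rangle$;
\item $b=f(y)+\frac12x^2$:\quad $\langle D(1),\,P(e^t,0),\,P(e^{-t},0)\rangle$;
\item $b=f(y)-\frac12x^2$:\quad $\langle D(1),\,P(\cos t,0),\,P(\sin t,0)\rangle$;
\item $b=\delta\varphi-\nu\ln r$, $\nu=\pm1$ if $\delta=0$:\quad $\langle D(1),\,2D(t)-D^{\rm t},\,J\rangle$;
\item $b=\varepsilon r^\nu e^{\alpha\varphi}$, $\nu\ne-2$, $(\alpha,\nu)\notin\{(0,0),(0,2)\}$:\quad
$\langle D(1),\,4D(t)-(\nu+2)D^{\rm t},\,2J-\alpha D^{\rm t}\rangle$;
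\item $b=\varepsilon r^{-2}e^{\alpha\varphi}$:\quad $\langle D(1),\,D(t),\,D(t^2),\,\alpha D^{\rm s}+4J\rangle$;
\item $b=\varepsilon|y|^\nu$, $\nu\notin\{-2,0,1,2\}$:\quad $\langle D(1),\,4D(t)-(\nu+2)D^{\rm t},\,P(1,0),\,P(t,0)\rangle$;
\item $b=\varepsilon\ln|y|$:\quad $\langle D(1),\,2D(t)-D^{\rm t},\,P(1,0),\,P(t,0)\rangle$;
\item $b=\varepsilon e^y$:\quad $\langle D(1),\,D^{\rm t}-P(0,2),\,P(1,0),\,P(t,0)\rangle$;
\item $b=\varepsilon y^{-2}$:\quad $\langle D(1),\,D(t),\,D(t^2),\,P(1,0),\,P(t,0)\rangle$;
\item $b=\frac12x^2+\frac12\beta^2y^2$, $\beta<1$:\quad $\langle D(1),\,D^{\rm s},\,P(e^{\pm t},0),\,P(0,e^{\pm\beta t})\rangle$;
\item $b=\frac12x^2$:\quad $\langle D(1),\,D^{\rm s},\,P(e^{\pm t},0),\,P(0,1),\,P(0,t)\rangle$;
\item $b=\frac12x^2-\frac12\beta^2y^2$:\quad $\langle D(1),\,D^{\rm s},\,P(e^{\pm t},0),\,P(0,\cos\beta t),\,P(0,\sin\beta t)\rangle$;
\item $b=-\frac12x^2$:\quad $\langle D(1),\,D^{\rm s},\,P(\cos t,0),\,P(\sin t,0),\,P(0,1),\,P(0,t)\rangle$;
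\item $b=-\frac12x^2-\frac12\beta^2y^2$, $\beta<1$:\quad
$\langle D(1),\,D^{\rm s},\,P(\cos t,0),\,P(\sin t,0),\,P(0,\cos\beta t),\,P(0,\sin\beta t)\rangle$;
\item $b=0$:\quad $\langle D(1),\,D(t),\,D(t^2),\,D^{\rm s},\,J,\,P(1,0),\,P(t,0),\,P(0,1),\,P(0,t)\rangle$.
\end{enumerate}

\begin{proof}
We use the following result of~\cite[Section~3]{BPP}.
Up to~$G^\sim$, the topographies with $\dim\mathfrak g_b>1$ are those listed above, with the displayed algebras,
and those obtained from them by adding
$\pm\frac12r^2$ in Cases 6, 12, 16 and~22,
$x$ in Cases 7, 13--16 and~22,
or $y$ in Cases 18 and~20.%
\footnote{The value $\nu=1$ is not excluded from Case~13 in~\cite{BPP}.
It gives an affine topography, which belongs to Case~22.}
The added terms are removed by $\mathcal T^1$, $\mathcal T^2$ and~$\mathcal T^3$,
in the last two cases after interchanging $x$ and~$y$.
This gives the first assertion.

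Next, all listed topographies are reduced.
Indeed, the sources of $\mathcal T^1$ and $\mathcal T^2$ admit $D(\cos2t)$ and $D(e^{2t})$, respectively,
whereas all vector fields in the list have polynomial $t$-components.
If $e\cdot\nabla b$ is constant for a constant vector~$e$, then $P(e)\in\mathfrak g_b$,
and in the list this happens only when $e\cdot\nabla b=0$.
The second assertion now follows from Corollary~\ref{cor:Criterion}.

It remains to separate the cases under~$G^\sim$.
Let $\Lambda_b$ be the real space of pairs $(p,\lambda)\in\mathbb C\times\mathbb R$ such that
\[
\gamma_b(p,\lambda):=(pz+z_1)\cdot\nabla b-\lambda b
\]
is constant for some $z_1\in\mathbb C$.
For reduced~$b$, this constant does not depend on the choice of~$z_1$.
The defining condition is equivalent to
\[
(\operatorname{Re}p)D^{\rm s}+(\operatorname{Im}p)J+(\operatorname{Re}p-\tfrac12\lambda)D^{\rm t}+P(z_1)\in\mathfrak g_b,
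\]
so $\Lambda_b$ can be read off from the list.
An element of~$G^\sim$ with $\tilde b=cb+c_0$ preserves $\Lambda_b$, up to the conjugation $p\mapsto\bar p$,
and replaces $\gamma_b$ by $c\gamma_b-\lambda c_0$.
For $\dim\mathfrak g_b\leqslant4$, the spaces~$\Lambda_b$ are as follows.

\medskip
\begin{tabular}{cl}
$\dim\mathfrak g_b$ & cases and the corresponding spaces $\Lambda_b$\\[.5ex]\hline\\[-2ex]
2 & 1: $\langle(1-\ri\alpha,\nu)\rangle$;\ \ 2: $\langle(1-\ri\alpha,0)\rangle$;\ \ 3: $\langle(\ri,0)\rangle$;\ \
    4: $\langle(\ri,\beta)\rangle$;\ \ 5: $\langle(0,1)\rangle$\\[.5ex]
3 & 6: $\langle(1,-2)\rangle$;\ \ 7--9: $\{0\}$;\ \ 10: $\langle(1,0),(\ri,0)\rangle$;\ \ 11: $\langle(1,\nu),(\ri,\alpha)\rangle$\\[.5ex]
4 & 12: $\langle(1,-2),(\ri,\alpha)\rangle$;\ \ 13: $\langle(1,\nu)\rangle$;\ \ 14: $\langle(1,0)\rangle$;\ \ 15: $\langle(0,1)\rangle$
\end{tabular}
\medskip

\noindent
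Since $\alpha\geqslant0$ and $\beta>0$, these data separate the cases, apart from Cases 7--9,
and determine all constants that appear in the table.

Cases 7, 8 and~9 differ in the spectrum of $\operatorname{ad}D(1)$, which is zero, nonzero real and nonzero imaginary, respectively.
This distinction is invariant because $G^\sim$ only rescales $D(1)$.
Cases 16 and~22 are the only ones of dimensions five and nine.
The six-dimensional Cases 17--21 and their parameter~$\beta$
are distinguished by the eigenvalues of the Hessian of~$b$ up to a common positive factor.

In Cases 2, 3, 10 and~14 we have $\lambda=0$ on~$\Lambda_b$,
so $\gamma_b$ is invariant up to a positive factor and the conjugation of~$p$.
Its values on the displayed generators are $\nu$, $\delta$, $(-\nu,\delta)$ and~$\varepsilon$, respectively.
With the chosen normalizations, this determines these constants.
In Cases 11--13, 15 and~16 we have $\gamma_b=0$, and $\Lambda_b$ contains a pair with $\lambda\ne0$.
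Hence $c_0=0$ for any equivalence within such a case, and the sign~$\varepsilon$ of~$b$ is preserved.
\end{proof}

Restricted to point transformations, Theorem~\ref{thm:Classification} is the first conjecture of~\cite{BPP},
including the claim that the remaining constants cannot be gauged further.

\begin{remark}
The abstract structure of~$\mathfrak g_b$ does not suffice for this result.
It does not separate, e.g., Cases 2, 4 and~5, or Cases 10 and~11, which were left open in~\cite{BPP}.
In Case~13, the exponents $\nu$ and $2-\nu$ also give isomorphic algebras,
although the corresponding systems are inequivalent.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

Theorem~\ref{thm:Main} describes all local maps of finite order between two-dimensional shallow water systems
with arbitrary Coriolis parameter and external force.
Apart from the trivial maps, they are the point transformations~\eqref{eq:Trans} and their compositions with the reflection.
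For stationary topographies without rotation,
Theorem~\ref{thm:Groupoid} reduces the equivalence problem to comparing reduced topographies
up to similarities of the plane, positive scalings and shifts of~$b$.
As a result, the 22 cases of Theorem~\ref{thm:Classification}
cannot be merged by any nontrivial differential substitution.
The completeness of that list rests on the classification in~\cite{BPP},
whereas Sections~\ref{sec:Result}--\ref{sec:Groupoid} do not use this classification.

The substitutions studied here are local and are defined on open sets of jets.
The results therefore do not cover nonlocal transformations, such as the passage to Lagrangian coordinates.
Nor do they cover maps defined only on special flows, such as those with constant potential vorticity,
for which Lemma~\ref{lem:Vortical} does not apply.
A natural next problem is the group classification of the normalized class~\eqref{eq:RSW},
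for which~\eqref{eq:Trans} and~\eqref{eq:TransTheta} supply the equivalence transformations.

\end{document}
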